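\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newcounter{st}[section]
\renewcommand{\thest}{\thesection.\arabic{st}}
\newenvironment{stm}[1]{\par\medskip\noindent\refstepcounter{st}%
{\bf \thest\ #1.}\ \itshape}{\par\medskip}
\newcommand{\para}[1]{\par\medskip\noindent\refstepcounter{st}{\bf \thest\ #1.}\ }
\newcommand{\pf}{\par\noindent{\bf Proof.}\ }
\newcommand{\pfof}[1]{\par\medskip\noindent{\bf Proof} of #1.\ }
\newcommand{\QED}{\hspace*{\fill}$Q.E.D.$\par\medskip}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\GL}{GL}
\newcommand{\perf}{{\rm perf}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
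\newcommand{\cO}{\mathcal{O}}

\title{Families of $p$-divisible groups with constant Newton polygon\\
over non-normal bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Oort and Zink showed that a $p$-divisible group $X$ with constant Newton polygon
over a normal noetherian scheme $S$ has an isogeny of bounded degree to a
completely slope divisible group. We drop both hypotheses on $S$. An isogeny to
such a group exists if and only if the monodromy of $X$ is bounded, and over every
integral base its degree can then be bounded in terms of the height. For $S$ affine
and noetherian over $\bar{\FF}_p$ we determine the bases over which the isogeny
exists for all $X$, and we prove that a power of $X$ has a slope filtration up to
isogeny if and only if certain classes in $H^1(S,\ZZ)$ vanish.

\smallskip\noindent
Mathematics Subject Classification: 14L05, 14F30
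\end{abstract}

\section*{Introduction}

All schemes in this paper are quasi-compact and quasi-separated schemes over
$\FF_p$. The prime $p$ is fixed, and constants may depend on it. We consider a
$p$-divisible group $X$ of height $h$ over a scheme $S$, all of whose fibers have
the same Newton polygon.

Suppose $S$ is integral, normal and noetherian. Then by Oort and Zink, \cite{OZ},
Theorem 2.1, there is an isogeny from $X$ to a completely slope divisible group,
of degree bounded in terms of $h$. In particular $X$ has a slope filtration up to
isogeny. Regular bases had been treated by Katz \cite{K} in dimension one and by
Zink \cite{Z} in general; a logarithmic version is due to Inoue \cite{In}.
The theorem fails over a nodal curve, \cite{OZ}, 4.2. It holds over the perfection
of a strictly henselian ring, see \cite{OZ}, 3.6 and \cite{CS}, Section 4.3.
Caraiani and Scholze \cite{CS} used this to attach to $X$ a representation of the
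pro-\'etale fundamental group, and they explained the nodal example by the fact that
its image is not compact. Van den Hove \cite{vdH} computed this representation on
the supersingular locus for abelian surfaces.

Our main result says that this monodromy is the only obstruction, and that the bound
on the degree needs no normality. We encode the monodromy in a $\QQ_p$-local system
$\VV(X)=\bigoplus\VV_i(X)$ with one summand for each slope, and we prove in
Theorem \ref{main}:

\smallskip
{\it Over an arbitrary base, $X$ is isogenous to a completely slope divisible group
if and only if $\VV(X)$ has a $\ZZ_p$-lattice. If $S$ is reduced, with $c$
irreducible components, the degree of the isogeny can be bounded in terms of $h$
and $c$.}
\smallskip

It follows that the theorem of Oort and Zink, including the bound, holds for every
geometrically unibranch integral scheme and for every reduced henselian local ring,
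see Corollary \ref{unibranch}.

Two questions remain. Over which bases does the conclusion hold for all $X$? And
when does a mere slope filtration exist up to isogeny? The second is a weaker
demand, since an isoclinic group may have unbounded monodromy. The valuation of the
determinant of $\VV_i(X)$ is a class $\kappa_i(X)\in H^1(S,\ZZ)$. In Theorems
\ref{power} and \ref{bases} we show, for $S$ connected, affine and noetherian over
$\bar{\FF}_p$:
\begin{itemize}
\item {\it Some power $X^a$ has a slope filtration up to isogeny if and only if all
$\kappa_i(X)$ vanish. This holds for every $X$ if and only if $H^1(S,\ZZ)=0$.}
\item {\it Every $X$ is isogenous to a completely slope divisible group if and only
if every $\QQ_p$-local system on $S$ has a lattice.}
\end{itemize}
For this we construct $p$-divisible groups with prescribed unbounded monodromy,
using a d\'evissage theorem of Antieau, Mathew and Morrow \cite{AMM}.

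The examples in Section 4 show that the bound must depend on $c$, that one cannot
always take $a=1$, and that the two characterizations of bases fail for a certain
complete variety. We do not know whether they hold for projective varieties. Our
bounds on the degree are not explicit.

\section{Special lattices and monodromy}

In this section we fix the language, solve the problem locally on the perfection
$S^\perf$ of the base, and define $\VV(X)$. The method is that of \cite{OZ},
Section 2.

\para{Definitions}\label{defs}
We write $\Frob$ for the absolute and $\Fr$ for the relative Frobenius. A
\emph{slope filtration} of $Y$ is a chain $0=Y_0\subset\dots\subset Y_m=Y$ of
$p$-divisible subgroups whose quotients are isoclinic of strictly decreasing slopes.
The group $Y$ is \emph{completely slope divisible} with respect to integers $s>0$
and $s\ge r_1>\dots>r_m\ge0$ if it has a chain of $p$-divisible subgroups such that
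$p^{-r_i}\Fr^s$ is an isogeny on $Y_i$ and an isomorphism on $Y_i/Y_{i-1}$.

Fix a Newton polygon $\nu$ of height $h>0$ with slopes $\lambda_1>\dots>\lambda_m$.
Let $s$ be a common denominator of the slopes, the least one unless we say otherwise.
Put $r_i=s\lambda_i$ and $q=p^s$. We call a group with constant Newton polygon $\nu$
\emph{special} if it is completely slope divisible with respect to these integers.
From now on $X$ is a $p$-divisible group over $S$ with constant Newton polygon $\nu$.

Let $R$ be a perfect ring and $\sigma$ the Frobenius of $W(R)$. A \emph{lattice} in
a finite projective $W(R)[1/p]$-module $\cN$ is a finite projective
$W(R)$-submodule $L$ with $L[1/p]=\cN$. An \emph{isocrystal} is such a module $\cN$
with a $\sigma$-linear bijection $F$. A lattice in it is a \emph{Dieudonn\'e
lattice} if $pL\subset FL\subset L$. By a theorem of Gabber, see \cite{L},
Theorem D, the contravariant Dieudonn\'e module is an anti-equivalence from
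$p$-divisible groups over $R$ to Dieudonn\'e lattices in isocrystals.

Given $\Spec R\to S$ we write $M_R\subset\cN_R$, or just $M\subset \cN$, for the
module of $X_R$. By \cite{OZ}, 1.3, a lattice $L\subset\cN$ belongs to a special
group if and only if it is a direct sum of Dieudonn\'e modules $L_i$ with
$F^sL_i=p^{r_i}L_i$. We call such lattices \emph{special}. The summands
$\cN_i=L_i[1/p]$ do not depend on $L$, as one sees on fibers. We let $\Phi$ be the
operator which is $p^{-r_i}F^s$ on $\cN_i$.

If $\FF_q\subset R$, the functors $L\mapsto L^\Phi$ (the sheaf of invariants) and
$\TT\mapsto\TT\otimes_{W(\FF_q)}W(\cO)$ are inverse equivalences between finite
projective $W(R)$-modules with a $\sigma^s$-linear bijection $\Phi$ and
$W(\FF_q)$-local systems on $\Spec R$, see \cite{KL}, 3.2.7. Over an algebraically
closed field $k$ we put $\VV_k=\cN_k^\Phi$. Special lattices in $\cN_k$ correspond
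to $W(\FF_q)$-lattices $\TT\subset\VV_k$ such that
\begin{equation}\label{stable}
 \TT=\bigoplus_i(\TT\cap\cN_i),\qquad p\TT\subset F\TT\subset\TT .
\end{equation}

\begin{stm}{Lemma}\label{closed}
There is a closed subscheme $S'\subset S$ of finite presentation such that a
morphism $T\to S$ factors through $S'$ if and only if $X_T$ is special.
\end{stm}
\pf The quasi-isogeny $\varphi=p^{-r_m}\Fr^s$ is an isogeny if and only if $\Fr^s$
kills $X[p^{r_m}]$. This is a closed condition of finite presentation, so we may
assume that it holds. The $\varphi$-\'etale parts of the fibers have constant height.
By \cite{OZ}, 1.9, the $\varphi$-\'etale quotient of $X$ exists and commutes with
base change, and its kernel $X'$ is a $p$-divisible group. Now $X_T$ is special if
and only if $X'_T$ is completely slope divisible with respect to
$s,r_1,\dots,r_{m-1}$. We conclude by induction on $m$. \QED

In particular, over a reduced base a group with special fibers is special.

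For $e\ge0$ let $\cS_e\to S$ be the scheme of finite locally free subgroups
$H\subset X[p^{2e}]$ such that $X/H$ is special. By the lemma it is closed and of
finite presentation in a Grassmannian over $S$. To $H$ we attach the lattice
$L=p^{-e}M(X/H)$. For perfect $R$ this identifies $\cS_e(R)$ with the set of special
lattices such that
$$p^eM_R\subset L\subset p^{-e}M_R .$$

\begin{stm}{Lemma}\label{val}
{\rm (i)} Over an algebraically closed field $k$ there is a largest special lattice
$M_k^-\subset M_k$, and it contains $p^hM_k$.

{\rm (ii)} Let $O$ be a valuation ring over $S$ with algebraically closed fraction
field $K$, and let $O\to\Omega$ be a homomorphism to an algebraically closed field.
Base change identifies the special lattices over $O$ with those over $K$ and with
those over $\Omega$. This identification is induced by isomorphisms
$\VV_K\cong\cN_O^\Phi\cong\VV_\Omega$, and under it
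$$M_K^-\subset M_\Omega^-\subset p^{-h}M_K^- .$$
\end{stm}
\pf (i) A sum of two special lattices is special. By \cite{LNV}, Theorem 1.5, there
is an isogeny from $X_k$ to a minimal $p$-divisible group whose kernel is killed by
$p^{\lfloor h/4\rfloor}$. Minimal groups are special.

(ii) The scheme $\cS_h$ is proper, so $M_K^-$ extends to a special lattice $L$ over
$O$. We have $p^hM_O\subset L\subset M_O$, because this holds over $K$. The ring $O$
is strictly henselian, hence $L=L^\Phi\otimes_{W(\FF_q)}W(O)$, and the same holds
for every special lattice over $O$. So over each of $O$, $K$, $\Omega$ the special
lattices correspond to the lattices in $L^\Phi[1/p]$ which satisfy (\ref{stable}).
Finally $L_\Omega\subset M_\Omega^-\subset M_\Omega\subset p^{-h}L_\Omega$. \QED

The case $O=K$ shows that $M^-$ commutes with extension of algebraically closed
fields. It is also invariant under automorphisms. Thus for $x\in S$ it defines a
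point $x^-$ of $\cS_h$ above $x$, with purely inseparable residue field extension.

Call a separated morphism $\Sigma\to B$ of finite presentation \emph{rigid} if the
diagonal of $\Sigma\times_B\Sigma$ is stable under generization. Its fibers then
have dimension zero. Every specialization is realized by a valuation ring as in
\ref{val}\,(ii). Hence $\cS_e\to S$ is rigid, and being proper it is finite.

\begin{stm}{Lemma}\label{rigid}
Let $A$ be a henselian local ring and $\Sigma\to\Spec A$ a rigid morphism. Let $z$
be a point of the closed fiber with purely inseparable residue field extension. Then
$C=\Spec\cO_{\Sigma,z}$ is open and closed in $\Sigma$, and finite and radicial over
$A$.
\end{stm}
\pf By \cite{EGA}, 18.5.11, $C$ is open, closed and finite. The scheme $C\times_AC$
is local, and its closed point lies on the diagonal. So the diagonal is surjective.
\QED

We shall often use that a universal homeomorphism induces an isomorphism of
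perfections, \cite{BS2}, Lemma 3.8.

\begin{stm}{Proposition}\label{local}
Every point $x\in S$ has an \'etale neighborhood $U$, with trivial residue field
extension at $x$, such that $\cS_h$ has a section over $U^\perf$.
\end{stm}
\pf Let $A$ be the henselization of $\cO_{S,x}$. Let $C$ be the component of
$\cS_h\times_S\Spec A$ through $x^-$, as in Lemma \ref{rigid}. We claim that
$C\to\Spec A$ is surjective. Given $y\in\Spec A$, choose a valuation ring $O$ of an
algebraic closure $K$ of the residue field of $y$ which dominates the image of $A$.
Let $\Omega$ be its residue field, and let $L$ be the special lattice over $O$ with
$L_\Omega=M_\Omega^-$. By Lemma \ref{val} we have
$p^hM_K\subset L_K\subset p^{-h}M_K$. So $L$ is an $O$-valued point of $\cS_h$
passing through $x^-$, and $y$ is in the image of $C$.

Thus $C\to\Spec A$ is a finite universal homeomorphism of finite presentation. By
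\cite{EGA}, 8.10.5, it comes from an open and closed subscheme of $\cS_h\times_SU$
with the same properties, for a suitable $U$. \QED

\para{The local system}\label{locsys}
A \emph{$\QQ_p$-local system} $\LL$ on $S$ is given by $\ZZ_p$-local systems on the
members of an \'etale covering, together with a descent datum up to isogeny. A
\emph{lattice} in $\LL$ is a $\ZZ_p$-local system on $S$ which gives rise to $\LL$.
The image of a lattice under a surjection is a lattice. If $S$ is connected and
noetherian, $\LL$ is the same thing as a continuous representation of the
pro-\'etale fundamental group, \cite{BS1}, Section 7.4, and it has a lattice exactly
if the image is bounded.

The schemes $S$ and $S^\perf$ have the same \'etale site. By Proposition \ref{local}
there is a special lattice $L=\bigoplus L_i$ \'etale locally on $S^\perf$. The
systems $L_i^\Phi[1/p]$ do not depend on $L$. They glue to $\QQ_p$-local systems
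$\VV_i(X)$ on $S$, and we put
$$\VV(X)=\VV_1(X)\oplus\dots\oplus\VV_m(X).$$
This depends only on the isogeny class of $X$ and commutes with base change. Its
stalks are the spaces $\VV_k$. It is a linear form of the torsor of \cite{CS},
Section 4.3.

\section{The main result: bounded monodromy}

This section contains the proofs of the following two statements.

\begin{stm}{Theorem}\label{main}
Let $X$ be a $p$-divisible group of height $h$ with constant Newton polygon over a
scheme $S$. The following are equivalent:
\begin{itemize}
\item[\rm (a)] There is an isogeny $\varphi:X\to Y$ over $S$ with $Y$ completely
slope divisible.
\item[\rm (b)] The local system $\VV(X)$ has a lattice.
\end{itemize}
Moreover there are numbers $N(h,c)$, independent of $S$ and $X$, with the following
property. If {\rm (b)} holds and $S$ is reduced with at most $c$ irreducible
components, then $\varphi$ can be chosen with $\deg\varphi\le N(h,c)$.
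\end{stm}

\begin{stm}{Corollary}\label{unibranch}
There is a number $N(h)$ such that every $X$ as above has an isogeny of degree at
most $N(h)$ to a completely slope divisible group in each of the following
situations:
\begin{itemize}
\item[\rm (i)] over $S$, if $S$ is integral and geometrically unibranch;
\item[\rm (ii)] over $S$, if $S$ is the spectrum of a reduced henselian local ring;
\item[\rm (iii)] locally for the Nisnevich topology, if $S$ is reduced.
\end{itemize}
\end{stm}

There are two things to bound: the power of Frobenius needed to pass from $S^\perf$
to $S$, and the distance from $M$ to a global special lattice.

\begin{stm}{Proposition}\label{descent}
Assume that $\cS_e$ has a section over $S^\perf$. Then there is an isogeny over $S$
from $X$ to a special group. If $S$ is reduced, its degree can be bounded in terms
of $h$ and $e$ alone.
\end{stm}
\pf The section is a subgroup $H\subset X[p^{2e}]$ over $S^\perf$. Since $S^\perf$
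is the limit of copies of $S$ along $\Frob$, some twist $H^{(p^k)}$ descends to a
finite locally free subgroup $H'\subset X^{(p^k)}$ over $S$. The group
$Y=X^{(p^k)}/H'$ has special fibers. So the subscheme attached to $Y$ by Lemma
\ref{closed} is defined by a nilpotent ideal, and a power of $\Frob$ factors through
it. Hence some $Y^{(p^j)}$ is special, which proves the first assertion.

If $S$ is reduced then $Y$ itself is special, and $X\to X^{(p^k)}\to Y$ has degree
at most $p^{(k+2e)h}$. It remains to bound $k$. We may fix $\nu$, as there are
finitely many polygons of height $h$.

\smallskip
\emph{Step 1: a universal situation of finite type.}
Put $n=2e+h$. Let $B$ be the $\FF_p$-scheme of finite type which classifies
truncated Barsotti--Tate groups $G$ of level $n$ and height $h$ together with a basis
of their affine algebra. Let $B'\to B$ be the projective scheme of finite locally
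free subgroups $H\subset G[p^{2e}]$. The map $p^h:G\to G[p^{2e}]$ is finite and
faithfully flat. So on $B'$ we have a finite locally free group scheme
$$G'=(p^h)^{-1}(H)/H .$$
If $G=X[p^n]$, then $G'=(X/H)[p^h]$.

By (\ref{stable}), a special group over an algebraically closed field comes from a
special group $Y_0$ over $\FF_q$. There are finitely many possibilities for the
finite group scheme $Y_0[p^h]$. For each of them, let $\Sigma\subset B'$ be the set
of points where $G'$ becomes isomorphic to $Y_0[p^h]$ over some algebraically closed
field containing $\FF_q$. This set is locally closed. Indeed, locally it is the
preimage of a finite union of Galois conjugate orbits of the general linear group,
acting on the scheme of Hopf algebra structures on a fixed vector space. We give
$\Sigma$ the reduced structure.

\smallskip
\emph{Step 2: $\Sigma\to B$ is rigid.}
A specialization in the noetherian scheme $\Sigma\times_B\Sigma$ is realized by a
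point $(G,H_1,H_2)$ over $\Omega[[t]]$, with $\Omega$ algebraically closed. Assume
that $H_1=H_2$ over $\Omega$. By \cite{Il}, Th\'eor\`eme 4.4, we have $G=Z[p^n]$ for
a $p$-divisible group $Z$ over $\Omega[[t]]$. Over an algebraically closed field a
$p$-divisible group of height $h$ is determined by its $p^h$-torsion, \cite{LNV},
Theorem 1.3. Hence all geometric fibers of $Z/H_1$ and $Z/H_2$ are special with
polygon $\nu$. So $Z$ has constant Newton polygon and both quotients are special.
Lemma \ref{val}\,(ii) gives $H_1=H_2$ at the generic point.

\smallskip
\emph{Step 3: the choice of $k$.}
Apply Lemma \ref{rigid} to the strict henselizations of $B$ and spread out. We find
finitely many \'etale morphisms $\Spec A_j\to B$ and open subschemes
$\Spec A'_j\subset\Sigma\times_B\Spec A_j$, finite and radicial over $A_j$, whose
images cover $\Sigma$. Choose $k$ such that for all $j$ the $p^k$-th power of every
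element of $A_j'$ lies in the image of $A_j$. We take one $k$ for all of the finitely
many schemes $\Sigma$. It depends only on $\nu$ and $e$.

Let $U$ be a reduced $B$-scheme and $g:U^\perf\to\Sigma$ a $B$-morphism. We claim
that $\Frob^k\circ g$ factors through $U$. The map $U^\perf\to U$ is a homeomorphism
and $\cO_U\subset\cO_{U^\perf}$. So the claim says that certain sections of
$\cO_{U^\perf}$ lie in $\cO_U$, and this can be checked on an \'etale covering. The
open subsets of $U\times_B\Spec A_j$ which $g$ maps to $\Spec A_j'$ form such a
covering. On them the claim holds by the choice of $k$.

\smallskip
\emph{Step 4.}
We return to $S$. By the equivalence recalled in \ref{defs}, the Dieudonn\'e module
of $X_{S^\perf}/H$ is, modulo $p^h$, \'etale locally constant. So $S$ is covered by
open sets $U$ over which $X[p^n]$, a basis of its algebra, and $H$ define a morphism
$U\to B$ and a $B$-morphism $g:U^\perf\to\Sigma$ to one of the schemes $\Sigma$. By
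Step 3 the subgroup $H^{(p^k)}$ descends to $U$. These descents are unique, so they
glue. \QED

\begin{stm}{Proposition}\label{distance}
Assume that $S$ has $c$ irreducible components and that $\VV(X)$ has a lattice.
Then $\cS_e$ has a section over $S^\perf$ for $e=ch^2$.
\end{stm}
\pf Let $K_1,\dots,K_c$ be algebraic closures of the residue fields of the generic
points. Put $\VV_a=\VV_{K_a}$, and let $\Lambda_a^0\subset\VV_a$ be the lattice
which corresponds to $M^-_{K_a}$.

Consider valuation rings $O$ of $K_a$ and $O'$ of $K_b$, with morphisms from their
spectra to $S$ extending the generic points, and homomorphisms
$O\to\Omega\leftarrow O'$ to an algebraically closed field which define the same
point of $S(\Omega)$. These data give an isomorphism
$\gamma:\VV_a\cong\VV_\Omega\cong\VV_b$, which we call a \emph{link}. Identities are
links, and so are inverses of links. By Lemma \ref{val} links preserve the
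conditions (\ref{stable}), and
\begin{equation}\label{link}
 \gamma\Lambda_a^0\subset p^{-h}\Lambda_b^0 .
\end{equation}
Define inductively
$$\Lambda_b^{j+1}=\sum_a\ \sum_{\gamma:\VV_a\to\VV_b}\gamma\Lambda_a^j ,$$
where $\gamma$ runs over all links. These are increasing sequences of lattices which
satisfy (\ref{stable}), and $\Lambda_a^j\subset p^{-jh}\Lambda_a^0$.

Links preserve the stalks of a lattice in $\VV(X)$, because a local system on
$\Spec O$ is constant. After scaling, these stalks contain the $\Lambda_a^0$. Hence
$\Lambda_a=\bigcup_j\Lambda_a^j$ is a lattice, and $\gamma\Lambda_a=\Lambda_b$ for
every link.

We now use Nakayama's lemma, much as Zink does for a single operator in \cite{Z},
Lemma 9. Let $\bar\Lambda_a^j$ be the image of $\Lambda_a^j$ in the $h$-dimensional
$\FF_q$-vector space $\Lambda_a/p\Lambda_a$. The family $(\bar\Lambda_a^{j+1})_a$ is
obtained from $(\bar\Lambda_a^j)_a$ by a rule which does not depend on $j$. So the
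sum of the dimensions increases strictly until it reaches its final value $ch$.
Therefore $\Lambda_a=\Lambda_a^{ch}$, and
$$\Lambda_a^0\subset\Lambda_a\subset p^{-ch^2}\Lambda_a^0 .$$
Thus $\Lambda_a$ is a $K_a$-valued point of $\cS_e$.

Let $C\subset\cS_e$ be the reduced closure of these $c$ points. It is finite and
surjective over $S$. Let $z,z'\in C(\Omega)$ be geometric points with the same image
in $S(\Omega)$. After enlarging $\Omega$, the point $z$ is the specialization of
some $\Lambda_a$ along a valuation ring of $K_a$, and $z'$ is the specialization of
some $\Lambda_b$ along a valuation ring of $K_b$. These two valuation rings define a
link $\gamma$, and $\gamma\Lambda_a=\Lambda_b$ means that $z=z'$. So $C\to S$ is
radicial, and $C^\perf=S^\perf$. \QED

\pfof{Theorem \ref{main}}
Assume (a). For some $t>0$ the group $Y$ is completely slope divisible with respect
to $ts$ and the $tr_i$. The invariants of $\Phi^t$ in its Dieudonn\'e module form a
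lattice in the local system $\VV'$ defined with $ts$ in place of $s$. The map
$1+\Phi+\dots+\Phi^{t-1}:\VV'\to\VV(X)$ is surjective. This gives (b).

Assume (b), and let $\TT$ be a lattice. We replace $\TT$ by the sum of its
projections to the $\VV_i(X)$, and then by its span over the \'etale sheaf
$W(\FF_q)$. Finally we replace it by the sum of the lattices $F^j\TT$ and
$(pF^{-1})^j\TT$ for $0\le j<s$. Since $F^s=p^{r_i}$ on $\VV_i(X)$, the result
satisfies (\ref{stable}). Then $\TT\otimes_{W(\FF_q)}W(\cO)$ defines compatible
special lattices on an \'etale covering of $S^\perf$, that is, a section of $\cS_e$
for large $e$. Proposition \ref{descent} gives (a). The last assertion follows from
Propositions \ref{distance} and \ref{descent}. \QED

\pfof{Corollary \ref{unibranch}}
Parts (ii) and (iii) follow from Propositions \ref{local} and \ref{descent}. In (i)
let $\eta$ be the generic point and $C\subset\cS_h$ the reduced closure of $\eta^-$.
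The function field of $C$ is purely inseparable over that of $S$. Since $S$ is
geometrically unibranch, its normalization in this field is radicial over $S$. This
normalization maps onto $C$. Hence $C\to S$ is a universal homeomorphism, and
Proposition \ref{descent} applies with $e=h$. \QED

\section{Slope filtrations and converse results}

Let $\LL$ be a $\QQ_p$-local system on $S$. The local lattices in $\det\LL$ form an
\'etale $\ZZ$-torsor. We denote its class by $\kappa(\LL)\in H^1(S,\ZZ)$; it is
additive in $\LL$. We put
$$\kappa_i(X)=\kappa(\VV_i(X)).$$
The group $H^1(S,\ZZ)$ has no torsion, because $H^0(S,\ZZ)\to H^0(S,\ZZ/n)$ is
surjective. We always have
\begin{equation}\label{sum}
 \kappa_1(X)+\dots+\kappa_m(X)=0 .
\end{equation}
Indeed, the fiberwise index in $M$ of a local special lattice is locally constant,
and $s$ times these indices trivialize the cocycle of $\kappa(\VV(X))$.

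\begin{stm}{Theorem}\label{power}
Let $S$ be an affine noetherian scheme over $\bar\FF_p$, and $X$ a $p$-divisible
group over $S$ with constant Newton polygon. Some power $X^a$ with $a\ge1$ is
isogenous to a group with a slope filtration if and only if $\kappa_i(X)=0$ for all
$i$.
\end{stm}

\begin{stm}{Theorem}\label{bases}
Let $S$ be a connected affine noetherian scheme over $\bar\FF_p$, and let $X$ run
over the $p$-divisible groups over $S$ with constant Newton polygon.
\begin{itemize}
\item[\rm (i)] Every $X$ is isogenous to a completely slope divisible group if and
only if every $\QQ_p$-local system on $S$ has a lattice. It is enough to test the
groups which are isoclinic of slope $1/2$.
\item[\rm (ii)] Every $X$ has a power which is isogenous to a group with a slope
filtration if and only if $H^1(S,\ZZ)=0$.
\end{itemize}
\end{stm}

The proofs are at the end of the section. We must find Dieudonn\'e lattices in powers
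of a given isocrystal. We first find some lattice, and then one which is compatible
with $F$. A power $\cN^a$ or $L^a$ always means a direct sum of $a\ge1$ copies, and
all modules $\cN$ have constant positive rank.

\para{Relative classes of lattices}\label{Kth}
Let $R$ be a perfect ring and $W=W(R)$. Consider the Grothendieck group of finitely
presented $W$-modules of projective dimension at most one which are killed by a power
of $p$. By \cite{AMM}, Proposition 5.5, the natural map from $K_0(R)$ to this group
is bijective. For perfections of regular rings this is due to Bhatt and Scholze
\cite{BS2}. So two lattices $L,M\subset\cN$ have a relative class
$$[M:L]=[M/p^jL]-[L/p^jL]\in K_0(R),\qquad j\gg0 .$$
It is additive and commutes with base change, and its rank is the fiberwise index.
The localization sequence, \cite{W}, III.3.2, reads
$$K_1(W)\longrightarrow K_1(W[1/p])\longrightarrow K_0(R)\longrightarrow K_0(W).$$
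The second map sends $g$ to $[W^n:gW^n]$, and the third sends $[M:L]$ to $[M]-[L]$.
The third map is zero, since a finite projective $R$-module has the form $P/pP$ with
$P$ finite projective over $W$. Hence \emph{all lattices in $\cN$ have the same
class in $K_0(W)$.}

Let $\psi$ be the endomorphism of $K_0(R)$ induced by Frobenius. Part (i) of the next
lemma expresses the classical fact that $\psi$ is an Adams operation.

\begin{stm}{Lemma}\label{K0}
{\rm (i)} Every $x\in K_0(R)$ of rank zero is killed by $f(\psi)$ for some
$f\in\ZZ[t]$ with $f(1)\ne0$.

{\rm (ii)} If $L$ and $M$ are finite projective $W$-modules of positive rank with the
same class in $K_0(W)$, then $L^a\cong M^a$ for some $a$.

{\rm (iii)} Every lattice in an isocrystal has a free power.
\end{stm}
\pf (i) The class $x$ comes from a class of rank zero over a finitely generated
subring. We pull it back to an iterated flag bundle, which is injective on $K_0$.
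There it is an integral combination of nilpotent elements $y_j=[\mathcal{L}_j]-1$,
where the $\mathcal{L}_j$ are line bundles. Let $I$ be the ideal generated by the
$y_j$ in the subring which they generate. Since $\psi(y_j)=(1+y_j)^p-1$, the map
$\psi$ acts on $I^i/I^{i+1}$ by $p^i$. Take $f=\prod_{i=1}^k(t-p^i)$ with $k$ large.

(ii) We have $L\oplus W^k\cong M\oplus W^k$ for some $k$, and $W^k$ is a summand of
$L^j$ and of $M^j$ for large $j$. So $L\oplus L^j\cong M\oplus L^j$ and
$L\oplus M^j\cong M\oplus M^j$. Repeating these exchanges gives
$L^{2j}\cong M^j\oplus L^j\cong M^{2j}$.

(iii) Let $L$ be a lattice of rank $n$. In $K_0(W)=K_0(R)$ we have
$[L]=[FL]=\psi[L]$. By (i) the class $[L]-n$ is torsion. Now apply (ii). \QED

Two lattices $L,L'$ are \emph{adjacent} if $pL\subset L'\subset L$ or
$pL'\subset L\subset L'$. They are \emph{connected} if they are joined by a finite
sequence of adjacent lattices.

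\begin{stm}{Lemma}\label{move}
Let $L$ and $M$ be lattices in $\cN$.

{\rm (i)} Let $\xi\in K_0(R)$. For all large $b$ and all $j\in\ZZ$ there is a lattice
$L'\subset\cN^b$, isomorphic to $L^b$ and connected to $L^b$, with $[L':L^b]=j\xi$.

{\rm (ii)} If $L$ is free and $[M:L]=0$, then for some $a$ we have $M^a=uL^a$, where
$u$ is a product of elementary matrices over $W[1/p]$ with respect to a basis of
$L^a$. Moreover $M^a$ and $L^a$ are connected.
\end{stm}
\pf (i) Write $\xi=[P/pP]-[P'/pP']$ with $P,P'$ finite projective over $W$. For large
$b$ we have $L^b=P\oplus P'\oplus P''$. Take $L'=p^{-j}P\oplus p^jP'\oplus P''$.

(ii) By \ref{Kth} and \ref{K0}\,(ii) we may pass to a power and assume that $M=gL$
with $g\in\GL_n(W[1/p])$. By the localization sequence the class of $g$ comes from
$K_1(W)$. So for large $a$ the matrix $g\oplus1\oplus\dots\oplus1$ lies in
$$E_{na}(W[1/p])\cdot\GL_{na}(W),$$
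where $E_k$ is the subgroup generated by the elementary matrices. This set is a
group, because $E_k$ is normal in $\GL_k$ over a commutative ring for $k\ge3$, by
Suslin \cite{Su}. It contains the permutation matrices. Hence it contains
$g\oplus\dots\oplus g$, which gives $u$.

An elementary matrix $v$ fixes a lattice $L''$ obtained from $L^a$ by scaling one
basis vector by a power of $p$. Now $L^a$ is connected to $L''=vL''$, and this is
connected to $vL^a$. The matrices $v$ for which $vL^a$ is connected to $L^a$ form a
group, so $u$ is one of them. \QED

Let $S$ be affine, with $S^\perf=\Spec R$. Finite projective $W(R)[1/p]$-modules
satisfy \'etale descent in $R$, by a theorem of Drinfeld and Mathew \cite{Ma}; see
the statement in \cite{BS3}, Theorem 2.2. So a $\QQ_p$-local system $\LL$ on $S$
defines an isocrystal
$$\cN(\LL)=\LL\otimes_{\QQ_p}W(\cO)[1/p]$$
over $R$, whose Frobenius we denote by $\sigma$. A lattice in $\LL$ gives a lattice
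$L\subset\cN(\LL)$ with $\sigma L=L$.

\begin{stm}{Proposition}\label{lattice}
Let $S$ be affine and noetherian, and let $\LL$ be a $\QQ_p$-local system of rank
$n>0$ with $\kappa(\LL)=0$. Then some power of $\cN=\cN(\LL)$ has a free lattice.
\end{stm}
\pf Choose a lattice in $\det\LL$, and let $\Delta\subset\det\cN$ be the associated
lattice. Call a lattice in $\cN^a$ \emph{balanced} if its determinant is
$\Delta^{\otimes a}$. We prove by noetherian induction on $S$ that some power has a
balanced lattice. This suffices, by \ref{K0}\,(iii). We may assume that $S$ is
reduced, and we may replace $\LL$ by a power at any time.

We first construct a finite birational morphism $T\to S$ such that $\LL_T$ has a
lattice. Choose a lattice in $\LL$ over each generic point of $S$; this is possible
because Galois groups are compact. Let $U$ be affine and \'etale over $S$, with a
lattice $\Lambda\subset\LL_U$. The lattices between $p^e\Lambda$ and $p^{-e}\Lambda$
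are parametrized by a finite \'etale $U$-scheme. For large $e$ the chosen lattices
are sections of it over the generic points of $U$. Let $T_U$ be their reduced
closure. It is independent of $\Lambda$ and $e$, and it commutes with \'etale base
change. So the $T_U$ and their tautological lattices descend to $T$ and
$\TT\subset\LL_T$.

Let $Z\subset S$ and $Z'\subset T$ be the closed subschemes defined by the conductor.
Then $Z\ne S$. The ring of $S$ is the fiber product of the rings of $T$ and $Z$ over
that of $Z'$, and the map from the ring of $T$ to that of $Z'$ is surjective. Both
facts persist after taking perfections, taking Witt vectors and inverting $p$.

The determinant of $\TT$ corresponds to $p^v\Delta$ for a locally constant function
$v$ on $T$. So $\TT^{n-1}\oplus p^{-v}\TT$ gives a balanced lattice in $\cN_T^n$.
Using \ref{K0}\,(iii) and the induction hypothesis, and passing to a power, we may
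assume that we are given
\begin{itemize}
\item a free balanced lattice $L\subset\cN_T$ with $\sigma L=L$;
\item a balanced lattice $M\subset\cN_Z$.
\end{itemize}

Let $\chi=[M:L]$, a class on $Z'^{\,\perf}$, and $\xi_0=[\sigma M:M]$, a class on
$Z^\perf$. Both have rank zero. Since $\sigma L=L$, the pull-back of $\xi_0$ to $Z'$
is $(\psi-1)\chi$. Choose $f$ for $\chi$ as in \ref{K0}\,(i), and write
$f=f(1)+f_1\cdot(t-1)$. Then $\xi=f_1(\psi)\xi_0$ is a class of rank zero on $Z^\perf$
whose pull-back is $-f(1)\chi$.

Take $b=jf(1)$ large and positive. By \ref{move}\,(i) there is a lattice
$M'\subset\cN_Z^b$ with $[M':M^b]=j\xi$. It is balanced, because $\xi$ has rank zero.
Over $Z'$ we get
$$[M':L^b]=j\xi+b\chi=0 .$$
By \ref{move}\,(ii) we have $M'^{\,a}=uL^{ab}$ over $Z'$, with $u$ a product of
elementary matrices. Lift $u$ to such a product $\tilde u$ over $T$. The balanced
lattices $\tilde uL^{ab}$ over $T$ and $M'^{\,a}$ over $Z$ agree over $Z'$. By Milnor
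patching, \cite{W}, I.2.7, they glue to a balanced lattice in $\cN^{ab}$. \QED

A \emph{chain} of length $\ell$ is a sequence of lattices $L_0,\dots,L_\ell$ with
$pL_j\subset L_{j+1}\subset L_j$. What matters in the next lemma is that $\ell$ does
not depend on $g$.

\begin{stm}{Lemma}\label{chain}
Given $n\ge1$ and $d\ge0$ there are integers $a,\ell\ge1$ and $0\le b\le\ell$ with
the following property. Let $R$ be a perfect ring, $L=W(R)^n$, and let
$g\in\GL_n(W(R)[1/p])$ be such that $p^dg$ and $p^dg^{-1}$ have entries in $W(R)$.
Then there is a chain of length $\ell$ from $L^a$ to $p^b(gL)^a$.
\end{stm}
\pf The pairs of matrices over $W(R)$ with product $p^{2d}$ form a functor on perfect
rings which is represented by a perfect ring. Chains are preserved by base change. So
it suffices to find $a,\ell,b$ for the single universal matrix $g$.

By \ref{move}\,(i) there is, for large $k$, a free lattice $L'$ connected to $L^k$
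with $[L':L^k]=k[gL:L]$. Then $[(gL)^k:L']=0$. By \ref{move}\,(ii) the lattices $L^a$
and $(gL)^a$ are connected for some multiple $a$ of $k$. Choose a sequence of
$\ell\ge1$ adjacent steps between them. Whenever a step goes upwards, multiply its
end and all later terms by $p$. This produces the chain. \QED

We turn chains into Dieudonn\'e lattices as follows. Let $(\cN,F)$ be an isocrystal
and $z$ an automorphism of it. Let $L_0,\dots,L_t$ be a chain with $L_t=zF^tL_0$.
Define $F'$ on $\cN^t$ by
\begin{equation}\label{cyclic}
 F'(x_0,\dots,x_{t-1})=(Fx_1,\dots,Fx_{t-1},zFx_0).
\end{equation}
It maps $\bigoplus_{j<t}F^{-j}L_j$ onto $\bigoplus_{j<t}F^{-j}L_{j+1}$. Hence
$\bigoplus_{j<t}F^{-j}L_j$ is a Dieudonn\'e lattice in $(\cN^t,F')$.

\begin{stm}{Proposition}\label{realize}
Let $(\cN,F)$ be an isocrystal over a perfect $\bar\FF_p$-algebra $R$, and let
$0<r<s$ be integers. Assume that $\Phi=p^{-r}F^s$ maps some lattice onto itself over
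an \'etale covering of $R$, and that some power of $\cN$ has a lattice over $R$. Then
some power of $(\cN,F)$ is the isocrystal of a $p$-divisible group over $R$.
\end{stm}
\pf By \ref{K0}\,(iii) we may assume that $\cN$ has a free lattice $L$. Comparing it
with the $\Phi$-invariant lattice on the covering, we find $d$ such that
$p^dL\subset\Phi^kL\subset p^{-d}L$ for all $k$. By Lemma \ref{chain} there are
$a,\ell,b$ such that for every $k$ there is a chain of length $\ell$ from $L^a$ to
$p^b\Phi^kL^a$.

Take $k=\ell$ and $t=\ell s$. Prolong the chain by $\ell r-b\ge0$ multiplications by
$p$. It now ends at $F^tL^a$, and its length is at most $\ell(r+1)\le t$. Repeat the
last term until the length is $t$. Then (\ref{cyclic}) with $z=1$ gives a Dieudonn\'e
lattice in $\cN^a\otimes U$, where $U$ is the isocrystal of rank $t$ over $\bar\FF_p$
whose Frobenius matrix is a cyclic permutation. Since $U$ has slope zero it is
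trivial, and $\cN^a\otimes U\cong\cN^{at}$. \QED

The last lemma is a variant of the known existence of slope filtrations for groups
with geometrically constant fibers.

\begin{stm}{Lemma}\label{split}
Let $Y$ have constant Newton polygon $\nu$ over a reduced scheme. If every geometric
fiber of $Y$ is a product of isoclinic groups, then $Y$ has a slope filtration.
\end{stm}
\pf Fix $i<m$ and $n\ge1$. Write a geometric fiber as $Y'\times Y''$, where $Y'$ has
slopes $\ge\lambda_i$ and $Y''$ has slopes $\le\lambda_{i+1}$. Put $k=n+h$, $b=2ks$
and $a=k(r_i+r_{i+1})$. By \ref{val}\,(i), the module $M_j$ of the factor of slope
$\lambda_j$ satisfies $p^{b\lambda_j+h}M_j\subset F^bM_j\subset p^{b\lambda_j-h}M_j$.
Hence
$$Y'[p^a]\subset Y'[\Fr^b],\qquad Y''[\Fr^b]\subset Y''[p^{a-n}].$$
So the finitely presented finite group schemes $G=Y[p^a]\cap Y[\Fr^b]$ and
$G[p^{a-n}]$ have the fibers $Y'[p^a]\times Y''[\Fr^b]$ and
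$Y'[p^{a-n}]\times Y''[\Fr^b]$. Their ranks are constant and the base is reduced, so
both are locally free. Multiplication by $p^{a-n}$ embeds the quotient in $Y[p^n]$,
as a finite locally free subgroup with fibers $Y'[p^n]$.

Over a reduced base, inclusions between finite locally free subgroups can be checked
on fibers. Hence for varying $n$ these subgroups form a $p$-divisible subgroup $Y_i$,
and the $Y_i$ form a slope filtration. \QED

\pfof{Theorem \ref{power}}
Let $X^a$ be isogenous to a group with a slope filtration $(Y_i)$. Then $\VV_i(X)^a$
is the local system $\VV(Y_i/Y_{i-1})$, formed with the same $s$. By (\ref{sum}),
applied to this isoclinic group, $a\kappa_i(X)=0$. Hence $\kappa_i(X)=0$. This
implication holds over any base.

Conversely, assume that all $\kappa_i(X)$ vanish. The local decompositions of the
isocrystal of $X$ glue to a decomposition $\cN=\bigoplus\cN_i$ over $S^\perf$. Since
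$\cN_i=\VV_i(X)\otimes_{W(\FF_q)}W(\cO)$, we have isomorphisms of modules
$$\cN(\VV_i(X))\cong\bigoplus_{j=0}^{s-1}(\sigma^j)^*\cN_i\cong\cN_i^s .$$
By Proposition \ref{lattice} a power of $\cN_i$ has a lattice. If $0<\lambda_i<1$,
a power of $\cN_i$ has a Dieudonn\'e lattice by Proposition \ref{realize}. If
$\lambda_i$ is $0$ or $1$, the projection to $\cN_i$ preserves $M$, because it does
so over every perfect field. In that case the image of $M$ is a Dieudonn\'e lattice
in $\cN_i$.

So over $S^\perf$ there is an isogeny from some $X^a$ to a product of isoclinic
groups. A Frobenius twist of its kernel descends to $S$. Thus $X^a$ is isogenous over
$S$ to a group $Y$ whose geometric fibers are products of isoclinic groups. By Lemma
\ref{split}, $Y$ has a slope filtration over $S_{\rm red}$. A power of $\Frob$
factors through $S_{\rm red}$, so some $Y^{(p^j)}$ has a slope filtration over $S$.
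\QED

\pfof{Theorem \ref{bases}}
The conditions are sufficient by Theorems \ref{main} and \ref{power}. We prove that
they are necessary. For a nonzero local system $\LL$ put $\LL'=\LL\oplus\LL^\vee$.
Then $\kappa(\LL')=0$, so a power of $\cN(\LL')$ has a free lattice by Proposition
\ref{lattice}.

(i) Let $\cN_{1/2}$ be the simple isocrystal of slope $1/2$ over $\bar\FF_p$. By
Proposition \ref{realize}, a power of $\cN(\LL')\otimes\cN_{1/2}$ is the isocrystal
of a $p$-divisible group $X'$ over $S^\perf$, and $\VV(X')$ is a power of $\LL'$.

We show that a Frobenius twist of $X'$ descends to $S$. There is an affine \'etale
covering $U\to S$ over which $\LL'$ has a lattice. Twisting the constant group of
slope $1/2$ by a power of this lattice gives a group $Y$ over $U$, with a descent
datum up to isogeny, and $X'=Y/H$ over $U^\perf$. After a Frobenius twist, $H$ is
defined over $U$. The descent datum is then a quasi-isogeny between the two
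pull-backs of $Y/H$ to $U\times_SU$, and it is an isomorphism over the reduced
subscheme. After a further twist it is an isomorphism. So we get a group $X$ over $S$
with $\VV(X)\cong\VV(X')$.

If $X$ is isogenous to a completely slope divisible group, then $\VV(X)$ has a
lattice, and so has its quotient $\LL$.

(ii) Let $0\ne\delta\in H^1(S,\ZZ)$. The homomorphism $\ZZ\to\QQ_p^\times$,
$1\mapsto p$, gives a local system $\LL$ of rank one with $\kappa(\LL)=\pm\delta$.
Let $L$ be a free lattice in $\cN=\cN(\LL)^k\oplus\cN(\LL^\vee)^k$. Let $z_0$ be $p$
on the first summand and $1$ on the second. As in \ref{realize} there is $d$ with
$p^dL\subset z_0\sigma^tL\subset p^{-d}L$ for all $t$. Take $a,\ell,b$ from Lemma
\ref{chain}, and apply (\ref{cyclic}) to $(\cN^a,\sigma)$ with $t=\ell$ and
$z=p^bz_0$. We obtain a $p$-divisible group $X'$ over $S^\perf$ with the two slopes
$(b+1)/\ell$ and $b/\ell$. Its isocrystal is
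$$(\cN(\LL)\otimes U_1)\oplus(\cN(\LL^\vee)\otimes U_2),$$
where $U_1$ and $U_2$ are isoclinic isocrystals over $\bar\FF_p$ with these slopes.
So $X'$ is \'etale locally isogenous to a constant group, with a descent datum up to
isogeny which is defined without passing to the perfection. As in (i), a Frobenius
twist of $X'$ descends to a group $X$ over $S$.

The local system $\VV_1(X)$ is a power of $\LL$. Hence $\kappa_1(X)\ne0$, and
Theorem \ref{power} shows that no power of $X$ has a slope filtration up to isogeny.
\QED

\section{Examples}

All examples are over $k=\bar\FF_p$.

\begin{stm}{Example}
The numbers in Theorem \ref{main} satisfy $N(6,c)\ge p^c$.
\end{stm}
In \cite{OZ}, 4.2 there is a group of height $6$ over $\mathbb{P}^1$, with slopes
$2/3$ and $1/3$, whose fibers at $0$ and $\infty$ are isomorphic products of
isoclinic groups. It is shown there that for every isogeny to a completely slope
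divisible group, the degree on the first factor at $0$ is $p$ times the degree on the
first factor at $\infty$.

Glue $c$ copies of this family along a chain of $c$ lines. Every local system on the
chain is constant, so condition (b) holds. The degree on the first factor changes by
$p^c$ from one end of the chain to the other. So the isogeny has degree at least
$p^c$.

\begin{stm}{Example}
Over an affine nodal curve there is a group $X$ with constant Newton polygon such
that a power of $X$ has a slope filtration up to isogeny, but $X$ itself does not.
\end{stm}
Let $D$ be the Dieudonn\'e ring. Put $M_1=D/D(F-V)$ and $M_2=D/D(F^{20}-V^{10})$, with
generators $v_1$ and $v_2$. Their slopes are $1/2$ and $1/3$. Over the perfect closure
of $k(x)$ let $M\subset M_1\oplus M_2$ be the Dieudonn\'e submodule generated by
$[x]v_1+v_2$. It maps onto $M_2$. The kernel is generated by $(F^{20}-V^{10})[x]v_1$,
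so it equals $p^5M_1$. Thus $M$ has colength $10$.

The corresponding finite subgroup is defined over some field $k(x^{1/p^j})$. By
properness it extends over the projective line $T$ with this function field. Let $X'$
be the quotient of the constant group by it. The module of $X'$ at $0$ contains
$p^5M_1$ and $v_2$, so by its colength it is $p^5M_1\oplus M_2$. The module at
$\infty$ contains $v_1$, so it has the form $M_1\oplus M_2'$.

Let $X''$ be the pull-back of $X'$ by $x\mapsto1/x$. The modules of $X'\times X''$ at
$0$ and at $\infty$ are
$$(p^5M_1\oplus M_2)\oplus(M_1\oplus M_2'),\qquad
  (M_1\oplus M_2')\oplus(p^5M_1\oplus M_2).$$
We identify them by $p^{-5}$ on the first summand, by $p^5$ on the third, and by
exchanging the other two. This defines a group $X$ over the affine curve $S$ obtained
from $T\setminus\{1\}$ by identifying $0$ and $\infty$. The monodromy of $\VV_1(X)$
is ${\rm diag}(p^{-5},p^5)$, with blocks of equal size. So $\kappa_1(X)=0$, and
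$\kappa_2(X)=0$ by (\ref{sum}). Theorem \ref{power} applies.

Suppose that $X$ were isogenous to a group with a slope filtration. Its first step
$Y_1$ would be a group of height $4$ with $\VV(Y_1)=\VV_1(X)$, both formed with $s=6$.
The link through the node has the eigenvalue $p^{-5}$. This contradicts (\ref{link})
for $Y_1$.

\begin{stm}{Example}
There is a complete variety $S$ with $H^1(S,\ZZ)\ne0$ over which every group with
constant Newton polygon is isogenous to a completely slope divisible group. So neither
part of Theorem \ref{bases} holds for all varieties.
\end{stm}
Let $T$ be a complete normal toric threefold with trivial Picard group, see \cite{F},
Section 3.4. It is simply connected, being proper, normal and rational. Let $S$ be
obtained from $T$ by identifying two points of the torus. Then $H^1(S,\ZZ)\neq0$, and
in particular there is a local system without a lattice.

Let $X$ be given over $S$. By the proof of Corollary \ref{unibranch} there is a
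special lattice over $T^\perf$. It is constant, because $T$ is simply connected. So
$X_{T^\perf}$ is the quotient of a constant group by a finite locally free subgroup.
This subgroup is classified by a morphism from $T^\perf$ to a projective $k$-scheme.
The morphism is constant, since every line bundle on $T^\perf$ is trivial. Hence
$X_{T^\perf}$ is constant, and the lattices $M^-$ of the fibers define a lattice in
$\VV(X)_T$. The gluing isomorphism between the two fibers preserves $M^-$. So
$\VV(X)$ has a lattice, and Theorem \ref{main} applies.

\end{document}
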